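\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{theoremno}[2]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}\hskip \labelsep {\bfseries #2}]\itshape}{\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\hr}{\hookrightarrow}
\newcommand{\chr}{\stackrel{c}{\hookrightarrow}}
\newcommand{\bN}{\beta\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\Uc}{\mathcal U_c}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cancellation for the spaces $C(\beta\mathbb N\times K,X)$]
{Cancellation for the Banach spaces $C(\beta\mathbb N\times K,X)$ when $X$ may contain $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

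\begin{abstract}
Alspach and Galego proved that if $X$ contains no copy of $c_0$, then the
isomorphism class of $C(\bN\times K,X)$ determines that of $C(K)$, for
infinite compact metric spaces $K$. We prove this cancellation law for every
nonzero $X$ which does not contain the spaces $C(\omega^n)$ uniformly, and
with $\bN$ replaced by any compact $L$ such that $C(L)$ does not contain them
uniformly complemented. The condition on $X$ is necessary and sufficient for
the law to hold for all nonzero subspaces of $c_0(X)$. It cannot be relaxed
to the absence of $C(\omega^\omega)$: we construct a separable space without
$C(\omega^\omega)$ for which the law fails.

More generally, if $X$ contains no copy of $C(\omega^{\omega^\xi})$ and
$C(\omega^{\omega^\alpha})$ is complemented in
$C(\bN\times[1,\omega^{\omega^\eta}],X)$, then $\alpha\le\xi+\eta$. This bound
is attained for all countable ordinals $\xi$ and $\eta$.
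\end{abstract}

\maketitle

\section{Introduction}

The infinite dimensional separable $C(K)$ spaces were classified by Bessaga
and Pe\l czy\'nski \cite{BP} and by Milutin, see \cite{R}. Each is isomorphic
to exactly one of $C([0,1])$ and
$$E_\alpha=C([1,\omega^{\omega^\alpha}]),\qquad 0\le\alpha<\omega_1.$$
For the spaces $C(K,X)$ of continuous functions with values in a Banach space
$X$, different classes may merge. In their work on the spaces of compact
operators $\mathcal K(\ell_1,C(K,X))$, which can be identified with
$C(\bN\times K,X)$, Alspach and Galego obtained the following cancellation law
\cite[Theorem 3.7]{AG}.

\begin{theorem}\label{AGthm}
If $X\ne\{0\}$ has no subspace isomorphic to $c_0$, and $K_1$, $K_2$ are
infinite compact metric spaces, then $C(\bN\times K_1,X)$ and
$C(\bN\times K_2,X)$ are isomorphic exactly when $C(K_1)$ and $C(K_2)$ are.
\end{theorem}

For the spaces $C(K,X)$, without the factor $\bN$, related results were proved
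by Galego and Zahn \cite{GZ}, under a condition on the quotients of $X$, and
by Candido \cite{Ca} and Rondo\v s and Somaglia \cite{RSom}, again for $X$
without $c_0$. In the opposite direction, Plebanek, Rondo\v s and Sobota
\cite{PRS} showed that $C(\bN,\ell_\infty)$ has a complemented copy of
$C([0,1])$, although $\ell_\infty$ has no complemented copy of $c_0$. A
description of the complemented separable $C(K)$ subspaces of a Banach space
in terms of trees is given in \cite{RSob}. Here we ask how far the hypothesis
of Theorem \ref{AGthm} can be weakened, and what remains true beyond that
point.

We use the notation of \cite{AG}, whose statements are numbered as in the
arXiv version. Thus an ordinal $\gamma$ stands for the compact space
$[1,\gamma]$ where appropriate. The symbols $Y\sim X$, $Y\hr X$ and $Y\chr X$
mean that $Y$ is isomorphic to $X$, to a subspace of $X$, and to a complemented
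subspace of $X$, respectively. We consider compact Hausdorff spaces $L$ such
that
\begin{enumerate}
\item[$(*)$] $C(L)$ does not contain the spaces $C(\omega^n)$, $n<\omega$,
uniformly complemented.
\end{enumerate}
This holds whenever $C(L)$ has no complemented copy of $c_0$. So it holds for
$\bN$, for every $L$ such that $C(L)$ is a Grothendieck space, and for a single
point. Our main result is proved in Section \ref{cancel}.

\begin{theoremno}{Theorem}{\ref{main}.}
Let $L$ satisfy $(*)$ and let $X\neq\{0\}$ be a Banach space which does not
contain the spaces $C(\omega^n)$ uniformly. If $K_1$ and $K_2$ are infinite
compact metric spaces, then
$$C(L\times K_1,X)\sim C(L\times K_2,X)\Longleftrightarrow C(K_1)\sim C(K_2).$$
\end{theoremno}

The theorem applies, for example, to every space with an unconditional basis.
Its hypothesis on $X$ was suggested in \cite[Remark 3.3]{AG} as a possible
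condition for excluding complemented copies of $C(\omega^\omega)$ from
$C(\bN\times\omega,X)$. It is equivalent to the validity of the law for all
nonzero subspaces of $c_0(X)$ (Corollary \ref{char}).

The obvious space for which the law fails is $X=C(\omega^\omega)$, so one might
expect that it is enough to exclude this subspace. The case $\xi=1$ of the next
result, from Section \ref{tsir}, shows that it is not.

\begin{theoremno}{Theorem}{\ref{fail}.}
For every $1\le\xi<\omega_1$ there is a separable Banach space $X\ne\{0\}$
with no copy of $E_\xi$ such that, for every compact $L$,
$$C(L\times\omega^{\omega^\xi},X)\sim C(L\times\omega,X).$$
\end{theoremno}

Theorem \ref{main} rests on a result about complemented copies of $E_\alpha$ in
$C(L,X)$, with $L$ and $X$ arbitrary, which occupies Section \ref{comp}. It
says that $\alpha$ is the ordinal sum of a contribution from $X$ and a
contribution from $L$ (Theorem \ref{sum}). It gives a positive answer to
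\cite[Problem 6.6(1)]{AG}. Together with a construction in Section \ref{comb},
it yields the following optimal bound.

\begin{theoremno}{Theorem}{\ref{sharp}.}
Let $L$ satisfy $(*)$ and let $\alpha,\xi,\eta<\omega_1$. There is a Banach
space $X$ with no copy of $E_\xi$ such that
$$E_\alpha\chr C(L\times\omega^{\omega^\eta},X)$$
if and only if $\alpha\le\xi+\eta$. In that case $X$ can be taken separable.
\end{theoremno}

The case $\xi=0$, $L=\bN$ is \cite[Theorem 3.4]{AG}. The case $\xi=\eta=1$
answers \cite[Problem 6.7]{AG} in the negative. The bound also shows that if
$X$ is separable and does not contain $C([0,1])$, then the cancellation law can
fail for only countably many pairs of classes (Theorem \ref{general} and Remark
\ref{univ}). We have not determined whether every pair allowed by the bound
can actually merge. This question is stated in Section \ref{prob}.

\section{Preliminaries}\label{prelim}

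Banach spaces are real, and compact spaces are nonempty and Hausdorff. We write
$c_0(X)$ for the $c_0$-sum of a sequence of copies of $X$. We say that $Y$
\emph{$M$-embeds} in $X$ if there is an operator $T:Y\to X$ with
$\|y\|/M\le\|Ty\|\le\|y\|$ for all $y$. We say that $Y$ is
\emph{$M$-complemented} in $X$ if there are operators $T:Y\to X$ and $S:X\to Y$
with $ST=I$, $\|T\|\le1$ and $\|S\|\le M$.

For a subset $A$ of a metric space, $A^{(\gamma)}$ is the $\gamma$-th derived
set of $A$ in its relative topology. Recall that
$(A^{(\gamma)})^{(\delta)}=A^{(\gamma+\delta)}$, and that
$(A\cap W)^{(\gamma)}=A^{(\gamma)}\cap W$ if $W$ is open. Countable compact
spaces are metrizable and zero-dimensional, and we write $d$ for a compatible
metric. The next proposition collects the classical facts that we need, see
\cite{BP} and \cite{R}.

\begin{proposition}\label{facts}
Let $K$ be a compact metric space.
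\begin{enumerate}
\item If $K$ is uncountable, then $C(K)\sim C([0,1])$ and $E_\alpha\chr C(K)$
for all $\alpha<\omega_1$. If $K$ is countably infinite, then
$C(K)\sim E_\alpha$, where $\alpha$ is determined by
$K^{(\omega^\alpha)}\ne\emptyset=K^{(\omega^{\alpha+1})}$.
\item $E_\alpha\hr E_\eta\Longleftrightarrow E_\alpha\chr E_\eta
\Longleftrightarrow\alpha\le\eta$.
\item $E_0\sim c_0$ and
$E_\alpha\sim c_0(E_\alpha)\sim C(\omega^{\omega^\alpha},E_\alpha)$. If
$\alpha\ge1$, then
$E_\alpha\sim(\sum_{\gamma<\omega^\alpha}C(\omega^\gamma))_{c_0}$.
\item If $K$ is countable, then each nonempty closed subset of $K$ is a
retract. If also $K^{(\gamma)}\ne\emptyset$, then $C(\omega^\gamma)$ is
$1$-complemented in $C(K)$.
\end{enumerate}
\end{proposition}

The ordinal $\alpha$ in (1) will be called the \emph{type} of $K$. Since
$C(K,X)$ is the injective tensor product of $C(K)$ and $X$, an isomorphism or a
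complemented embedding of $C(K_1)$ into $C(K_2)$ induces one of $C(K_1,X)$ into
$C(K_2,X)$. We also identify $C(L\times K,X)$ with $C(L,C(K,X))$.

The following theorems are due to Pe\l czy\'nski \cite{P} and Bourgain
\cite{B2}, respectively. See also \cite{AS}.

\begin{theorem}\label{pel}
If $X$ is separable, $K$ is compact metric and $C(K)\hr X$, then $C(K)\chr X$.
\end{theorem}

\begin{theorem}\label{bou}
If $X$ is separable and $E_\xi\hr X$ for all $\xi<\omega_1$, then
$C([0,1])\hr X$.
\end{theorem}

For $X\ne\{0\}$ let $\U(X)$ be the set of all $\alpha<\omega_1$ for which there
is $M$ such that $C(\omega^\gamma)$ $M$-embeds in $X$ for every
$\gamma<\omega^\alpha$. Define $\Uc(X)$ in the same way, with ``is
$M$-complemented'' in place of ``$M$-embeds''. Both are initial segments of the
ordinals and contain $0$. The hypotheses of Theorem \ref{main} say that
$\U(X)=\{0\}$ and $\Uc(C(L))=\{0\}$. By Proposition \ref{facts},
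\begin{equation}\label{basic}
\begin{gathered}
E_\alpha\hr X\Longrightarrow\alpha\in\U(X)\Longrightarrow E_\alpha\hr c_0(X),\\
E_\alpha\chr X\Longrightarrow\alpha\in\Uc(X).
\end{gathered}
\end{equation}
Directly from the definition,
\begin{equation}\label{omit}
E_\xi\not\hr X\Longrightarrow\U(X)\subset[0,\xi].
\end{equation}

We identify $C(L)^*$ with the space of Radon measures on $L$. For open
$G\subset L$, the function $\nu\mapsto|\nu|(G)$ is weak${}^*$ lower
semicontinuous. We stabilize such functions with a variant of
\cite[Lemma 2.5]{AG}.

\begin{lemma}\label{stab}
Let $D$ be a countable compact space, $\varphi:D\to[0,M]$ a lower
semicontinuous function, $\eps>0$ and $k\ge M/\eps+1$ an integer. If
$D^{(\theta k)}\ne\emptyset$, then there are a closed set $H\subset D$ and
$t_0\in H^{(\theta)}$ such that $\varphi(t)<\varphi(t_0)+\eps$ for all $t\in H$.
\end{lemma}

\begin{proof}
The sets $H_j=\{\varphi\le j\eps\}$ are closed, $H_{-1}=\emptyset$ and
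$H_{k-1}=D$. If $H_j^{(\theta)}\subset H_{j-1}$ for $j=0,\dots,k-1$, then
$D^{(\theta k)}=\emptyset$. So for some $j$ there is
$t_0\in H_j^{(\theta)}\setminus H_{j-1}$, and we take $H=H_j$.
\end{proof}

\section{Complemented copies of $C(\omega^{\omega^\alpha})$ in $C(L,X)$}
\label{comp}

We associate with a complemented copy of $C(K)$ in $C(L,X)$ a closed set
$\Lambda\subset K\times L$. Write
$$\Lambda_t=\{y:(t,y)\in\Lambda\},\qquad\Lambda^y=\{t:(t,y)\in\Lambda\}.$$
If some $\Lambda^y$ is large, then evaluation at $y$ will embed $C(\Lambda^y)$
in $X$. The first two lemmas deal with the case in which all the sets
$\Lambda^y$ are small. In both of them we assume the following.
\begin{enumerate}
\item[(H)] $D$ is a countable compact space, $L$ is compact,
$1\le\rho<\omega_1$, and $\Lambda\subset D\times L$ is a closed set with
$(\Lambda^y)^{(\rho)}=\emptyset$ for all $y\in L$.
\end{enumerate}

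\begin{lemma}\label{fubini}
Assume {\rm(H)}. If $\lambda$ is a finite positive Borel measure on $L$, and
$H\subset D$ satisfies $H^{(\rho)}\ne\emptyset$, then
$\inf_{s\in H}\lambda(\Lambda_s)=0$.
\end{lemma}

\begin{proof}
For $s\in D$ and $\zeta\le\rho$ put
$\Lambda_s(\zeta)=\{y:s\in(\Lambda^y)^{(\zeta)}\}$. These sets decrease with
$\zeta$, starting from $\Lambda_s(0)=\Lambda_s$, and at a limit ordinal we get
the intersection of the earlier ones. Since each $(\Lambda^y)^{(\zeta)}$ is
closed,
\begin{equation}\label{succ}
\Lambda_s(\zeta+1)=\bigcap_{n}\ \bigcup_{0<d(u,s)<1/n}\Lambda_u(\zeta).
\end{equation}
As $D$ and $\rho$ are countable, all these sets are Borel.

Suppose that $\lambda(\Lambda_s)\ge\eps>0$ for all $s\in H$. We show by
induction that $\lambda(\Lambda_s(\zeta))\ge\eps$ for all $s\in H^{(\zeta)}$.
The limit step follows from countable additivity. If $s\in H^{(\zeta+1)}$, the
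unions in \eqref{succ} decrease with $n$, and each contains a set
$\Lambda_u(\zeta)$ with $u\in H^{(\zeta)}$. This gives the successor step. For
$\zeta=\rho$ we have a contradiction, because $\Lambda_s(\rho)=\emptyset$.
\end{proof}

The next lemma builds a copy of a space $C(F)$ in $C(L)$ from a tree of open
sets. This way of constructing copies is familiar from the work of Alspach,
Bourgain and Wolfe on operators which preserve $C(\alpha)$, see \cite{B1},
\cite{W} and \cite{R}. Lemma \ref{fubini} will supply the disjointness. It is
important that the loss $\delta$ does not accumulate along the tree.

\begin{lemma}\label{tree}
Assume {\rm(H)}. Let $0<\delta<b$, and let $s\mapsto\nu_s$ be a weak${}^*$
continuous map from $D$ into $C(L)^*$ such that
$|\nu_s|(L\setminus\Lambda_s)\le\delta$ for all $s\in D$.

Let $\sigma<\omega_1$ and $t\in D^{(\rho\sigma)}$. Let $O$ be an open
neighborhood of $t$, and let $G,N\subset L$ be open sets with $|\nu_t|(G)>b$ and
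$\Lambda_t\subset N$. Then there are a compact set $F\subset O$ with
$t\in F^{(\sigma)}$, Borel sets $B_s\subset L$ for $s\in F$, and a positive
operator $J:C(F)\to C(L)$ such that
\begin{enumerate}
\item[(a)] $J1\le1$, and $J1$ vanishes off $G\cap N$;
\item[(b)] $|\nu_s|(B_s)>b-\delta$ for all $s\in F$;
\item[(c)] $Jf=f(s)$ on $B_s$, for all $s\in F$ and $f\in C(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\sigma$. Choose open sets $G'$ and $N'$ with
$$\overline{G'}\subset G,\qquad\kappa:=|\nu_t|(G')-b>0,\qquad
\Lambda_t\subset N'\subset\overline{N'}\subset N.$$
Choose $u\in C(L)$, $0\le u\le1$, equal to $1$ on $G'\cap N'$ and to $0$ off
$G\cap N$. Note that
\begin{equation}\label{mass}
|\nu_t|(G'\cap N')\ge|\nu_t|(G'\cap\Lambda_t)\ge b+\kappa-\delta>\kappa.
\end{equation}
If $\sigma=0$, take $F=\{t\}$, $B_t=G'\cap N'$ and $Jf=f(t)u$.

Let $\sigma>0$, and fix a nondecreasing sequence $(\sigma_n)_{n\ge1}$ with
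$\sup_n(\sigma_n+1)=\sigma$. We choose points $s_n\in O\cap D^{(\rho\sigma_n)}$
and open sets $N_n\subset N'$ recursively so that, with
$G_n=G'\setminus\bigcup_{i<n}\overline{N_i}$,
\begin{equation}\label{rec}
|\nu_{s_n}|(G_n)>b,\qquad\Lambda_{s_n}\subset N_n,\qquad
|\nu_t|(\overline{N_n})<2^{-n}\kappa,
\end{equation}
and $0<d(s_n,t)<d(s_{n-1},t)/2$. The last inequality is omitted for $n=1$.

Suppose the choices have been made for $i<n$. Then $|\nu_t|(G_n)>b$. Let $W$ be
the set of $s\in O$ such that $|\nu_s|(G_n)>b$, $\Lambda_s\subset N'$ and, if
$n>1$, $d(s,t)<d(s_{n-1},t)/2$. It contains $t$. It is open, by lower
semicontinuity and because $\Lambda$ is closed and $L$ is compact. Since
$\rho\sigma_n+\rho\le\rho\sigma$, the set $H=W\cap D^{(\rho\sigma_n)}$ satisfies
$t\in H^{(\rho)}$. Lemma \ref{fubini} gives $s_n\in H$ with
$|\nu_t|(\Lambda_{s_n})<2^{-n}\kappa$. By \eqref{mass}, $s_n\ne t$. The
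regularity of $|\nu_t|$ now provides $N_n$.

Take pairwise disjoint open neighborhoods $O_n\subset O\setminus\{t\}$ of the
points $s_n$, with diameters tending to $0$. By \eqref{rec}, the inductive
hypothesis applies to $\sigma_n,s_n,O_n,G_n,N_n$. It gives sets $F_n$, sets
$B_s$ for $s\in F_n$, and operators $J_n$. The set $F=\{t\}\cup\bigcup_nF_n$ is
compact, and $t\in F^{(\sigma)}$. Define
$$Jf=f(t)u+\sum_nJ_n\bigl(f|_{F_n}-f(t)\bigr),\qquad
B_t=(G'\cap N')\setminus\bigcup_nN_n.$$
The $n$-th term of the series vanishes off $G_n\cap N_n$. These sets are
pairwise disjoint and the norms of the terms tend to $0$, so the series
converges uniformly. We have $J1=u$, which gives (a). On
$G_n\cap N_n\subset G'\cap N'$,
$$Jf=f(t)(1-J_n1)+J_n(f|_{F_n}),$$
and off the union of these sets $Jf=f(t)u$. Thus $J$ is positive, and (c) holds
for $s=t$. If $s\in F_n$, then $J_n1=1$ on $B_s$. Hence
$B_s\subset G_n\cap N_n$, and (c) holds for $s$. Finally, (b) holds for
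$s\in F_n$ by the inductive hypothesis, and for $s=t$ by \eqref{mass} and
\eqref{rec}.
\end{proof}

The constants in the following dichotomy do not depend on the ordinals.

\begin{proposition}\label{dich}
Let $M\ge1$, let $k\ge36M+1$ be an integer, and let $1\le\rho<\omega_1$ and
$\sigma<\omega_1$. Let $K$ be a countable compact space with
$K^{(\rho\sigma k^2)}\ne\emptyset$. If $C(K)$ is $M$-complemented in $C(L,X)$,
then $C(\omega^\rho)$ $36M$-embeds in $X$, or $C(\omega^\sigma)$ is
$2M$-complemented in $C(L)$.
\end{proposition}

\begin{proof}
Let $T:C(K)\to C(L,X)$ and $S:C(L,X)\to C(K)$ satisfy $ST=I$, $\|T\|\le1$ and
$\|S\|\le M$. Write $T_yf=(Tf)(y)$, and put $\eps=1/36$ and $c=\eps/M$. For
$h\in C(K\times L)$ the function $y\mapsto T_y(h(\cdot,y))$ belongs to $C(L,X)$
and has norm at most $\|h\|$. Hence
$$m_t(h)=S\bigl(y\mapsto T_y(h(\cdot,y))\bigr)(t),\qquad t\in K,$$
defines a weak${}^*$ continuous family of measures on $K\times L$. They satisfy
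$\|m_t\|\le M$ and $m_t(f\otimes1)=f(t)$ for $f\in C(K)$.

\smallskip
\emph{Step 1. Stabilization.} For $t\in K$ and clopen $V\subset K$ put
$$w(t)=|m_t|\bigl((K\setminus\{t\})\times L\bigr),\qquad
w_V(t)=|m_t|\bigl((K\setminus V)\times L\bigr).$$
Each $w_V$ is lower semicontinuous and $w(t)=\sup\{w_V(t):t\in V\}$. Therefore
$\{w>a\}=\bigcup_V(V\cap\{w_V>a\})$ is open for every $a$, and $w$ is lower
semicontinuous.

By Lemma \ref{stab} there are a closed set $H\subset K$ and
$t_1\in H^{(\rho\sigma k)}$ with $w<w(t_1)+\eps$ on $H$. Fix a clopen set
$V\ni t_1$ with $w_V(t_1)>w(t_1)-\eps$, and a clopen set $V'$,
$t_1\in V'\subset V$, on which $w_V>w(t_1)-\eps$. Let $D_1=H\cap V'$. Then
$t_1\in D_1^{(\rho\sigma k)}$ and
\begin{equation}\label{off}
|m_t|\bigl((V\setminus\{t\})\times L\bigr)=w(t)-w_V(t)<2\eps,\qquad t\in D_1.
\end{equation}

For $t\in D_1$ define a measure $\nu_t$ on $L$ by $\nu_t(g)=m_t(1_V\otimes g)$.
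The map $t\mapsto\nu_t$ is weak${}^*$ continuous, $\nu_t(1)=1$ and
$\|\nu_t\|\le M$. A second use of Lemma \ref{stab} gives a closed set
$D\subset D_1$ and $t_0\in D^{(\rho\sigma)}$ with
\begin{equation}\label{normstab}
\|\nu_t\|<\|\nu_{t_0}\|+\eps,\qquad t\in D.
\end{equation}

\emph{Step 2. The set $\Lambda$.} Let $\Lambda$ be the set of
$(t,y)\in D\times L$ such that
$$\|T_yf\|\ge c\,(2|f(t)|-\|f\|)\quad\text{for all }f\in C(K)
\text{ vanishing off }V.$$
It is closed. We claim that
\begin{equation}\label{conc}
|\nu_t|(L\setminus\Lambda_t)\le7\eps,\qquad t\in D.
\end{equation}
Fix $t\in D$, and let $g\in C(L)$, $\|g\|\le1$, have compact support
$Q\subset L\setminus\Lambda_t$. For each $y\in Q$ some $f$ violates the
inequality defining $\Lambda$. Then $f(t)\neq0$, and after scaling we have
$f(t)=1$, $\|f\|\le2$ and $\|T_yf\|<c$. The last inequality persists in a
neighborhood of $y$.

By compactness there are finitely many such functions $f_i$, and nonnegative
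$u_i\in C(L)$ with $\sum u_i=1$ on $Q$, such that $\|T_yf_i\|<c$ whenever
$u_i(y)\ne0$. Put $h=\sum_if_i\otimes u_ig$. Then $\|h\|\le2$ and
$\|T_y(h(\cdot,y))\|\le c$ for all $y$, so $|m_t(h)|\le cM=\eps$. The function
$h-1_V\otimes g$ has norm at most $3$ and vanishes off
$(V\setminus\{t\})\times L$. By \eqref{off}, $|\nu_t(g)|\le\eps+6\eps$. This
proves \eqref{conc}.

\smallskip
\emph{Step 3. The two cases.} Suppose first that $A=\Lambda^y$ satisfies
$A^{(\rho)}\ne\emptyset$ for some $y$. Let $r:V\to A$ be a retraction. For
$f\in C(A)$ let $\tilde f$ equal $f\circ r$ on $V$ and $0$ elsewhere. Use the
definition of $\Lambda$ at a point $t\in A$ with $|f(t)|=\|f\|$. We get
$$c\|f\|\le\|T_y\tilde f\|\le\|f\|.$$
Thus $C(A)$, and with it $C(\omega^\rho)$, $36M$-embeds in $X$.

Otherwise (H) holds. Apply Lemma \ref{tree} with $\delta=7\eps$,
$b=\|\nu_{t_0}\|-\eps\ge35\eps$, $t=t_0$, $O=D$ and $G=N=L$. We obtain $F$, $J$
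and the sets $B_s$, with $F^{(\sigma)}\ne\emptyset$ and $\|J\|\le1$. By (b) and
\eqref{normstab}, $|\nu_s|(L\setminus B_s)<9\eps=1/4$ for $s\in F$. Since
$\nu_s(1)=1$, (c) gives
$$|\nu_s(Jf)-f(s)|=\Bigl|\int_{L\setminus B_s}(Jf-f(s))\,d\nu_s\Bigr|
\le\frac12\|f\|.$$
Define $R:C(L)\to C(F)$ by $(Rg)(s)=\nu_s(g)$. Then $\|R\|\le M$ and
$\|RJ-I\|\le1/2$, so $(RJ)^{-1}R$ is a left inverse of $J$ of norm at most $2M$.
Hence $C(F)$, and with it $C(\omega^\sigma)$, is $2M$-complemented in $C(L)$.
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{sum}
Let $L$ be a compact space and $X\ne\{0\}$ a Banach space. Every
$\alpha\in\Uc(C(L,X))$ has the form
$$\alpha=\xi+\eta,\qquad\xi\in\U(X),\quad\eta\in\Uc(C(L)).$$
\end{theorem}

\begin{proof}
Choose $M$ so that $C(\omega^\gamma)$ is $M$-complemented in $C(L,X)$ for all
$\gamma<\omega^\alpha$. If all these spaces $36M$-embed in $X$, take
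$\xi=\alpha$ and $\eta=0$.

If not, let $\rho<\omega^\alpha$ be the least ordinal such that
$C(\omega^\rho)$ does not $36M$-embed in $X$. Then $\rho\ge1$, so there are
$\xi<\alpha$ and $n<\omega$ with $\omega^\xi\le\rho\le\omega^\xi n$. By the
minimality of $\rho$, $\xi\in\U(X)$. Write $\alpha=\xi+\eta$, where $\eta\ge1$,
and let $k$ be as in Proposition \ref{dich}. If $\sigma<\omega^\eta$, then
$n\sigma k^2<\omega^\eta$, and so
$$\rho\sigma k^2\le\omega^\xi(n\sigma k^2)<\omega^\xi\omega^\eta=\omega^\alpha.$$
Proposition \ref{dich}, with $K=[1,\omega^{\rho\sigma k^2}]$, shows that
$C(\omega^\sigma)$ is $2M$-complemented in $C(L)$. Hence $\eta\in\Uc(C(L))$.
\end{proof}

The theorem of Cembranos and Freniche \cite{C}, \cite{F} says that
$c_0\chr C(L,X)$ whenever $L$ is infinite and $X$ is infinite dimensional. The
case $\alpha=1$ of Theorem \ref{sum} shows that $C(\omega^\omega)$ behaves quite
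differently, and it settles \cite[Problem 6.6(1)]{AG}.

\begin{corollary}
If $C(\omega^\omega)\chr C(L,X)$, then $X$ contains the spaces $C(\omega^n)$
uniformly, or $C(L)$ contains them uniformly complemented. In particular,
$c_0\hr X$ or $c_0\chr C(L)$.
\end{corollary}

By \cite{PRS}, the example $L=\bN$, $X=\ell_\infty$ shows that the copies in $X$
cannot be required to be complemented.

\section{The isomorphic classification of the spaces $C(L\times K,X)$}
\label{cancel}

We first apply Theorem \ref{sum} twice, once for each factor of $L\times K$.

\begin{theorem}\label{excom}
Let $L$ satisfy $(*)$, let $K$ be a countable compact space of type $\eta$, let
$X\ne\{0\}$ and let $\alpha<\omega_1$. Consider the statements
\begin{enumerate}
\item $E_\alpha\chr C(L\times K,X)$;
\item $E_\alpha\hr C(K,X)$;
\item $\alpha\le\xi+\eta$ for some $\xi\in\U(X)$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $X$ is separable, then
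$(2)\Rightarrow(1)$. If $\eta=0$, then $(3)\Rightarrow(2)$.
\end{theorem}

\begin{proof}
Put $Y=C(K,X)$. If (1) holds, then $\alpha\in\Uc(C(L,Y))$. As
$\Uc(C(L))=\{0\}$, Theorem \ref{sum} gives $\alpha\in\U(Y)$. By \eqref{basic},
$E_\alpha\hr c_0(Y)\sim Y$.

If (2) holds, then $E_\alpha\hr C(K,X_0)$ for some separable subspace $X_0$ of
$X$. By Theorem \ref{pel}, $E_\alpha\chr C(K,X_0)$. Theorem \ref{sum} gives
$\alpha=\xi+\eta'$ with $\xi\in\U(X_0)\subset\U(X)$ and $\eta'\in\Uc(C(K))$.
Then $E_{\eta'}\hr c_0(C(K))\sim E_\eta$, so $\eta'\le\eta$ and (3) holds.

The last two assertions follow from Theorem \ref{pel} and from \eqref{basic},
respectively.
\end{proof}

In particular, for separable $X$, the space $C(\bN\times\omega,X)$ has a
complemented copy of $C(\omega^\omega)$ if and only if $X$ contains the spaces
$C(\omega^n)$ uniformly. This is the exact form of \cite[Theorem 3.2]{AG} for
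separable spaces.

\begin{theorem}\label{main}
Let $L$ satisfy $(*)$ and let $X\neq\{0\}$ be a Banach space which does not
contain the spaces $C(\omega^n)$ uniformly. If $K_1$ and $K_2$ are infinite
compact metric spaces, then
$$C(L\times K_1,X)\sim C(L\times K_2,X)\Longleftrightarrow C(K_1)\sim C(K_2).$$
\end{theorem}

\begin{proof}
If $C(K_1)\sim C(K_2)$, take the injective tensor product with $C(L,X)$.

For the converse, let $K$ be an infinite compact metric space, and let $I(K)$ be
the set of $\alpha<\omega_1$ such that $E_\alpha\chr C(L\times K,X)$. Note that
$C(K)\chr C(L\times K,X)$. So if $K$ is uncountable, then $I(K)=[0,\omega_1)$.
If $K$ is countable of type $\eta$, then $I(K)\supset[0,\eta]$, and equality
holds by Theorem \ref{excom}, because $\U(X)=\{0\}$. Thus $I(K)$ determines the
isomorphism class of $C(K)$. Since $I(K)$ depends only on the isomorphism class
of $C(L\times K,X)$, the proof is complete.
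\end{proof}

\begin{remark}
The same proof shows that $C(L_1\times K_1,X_1)\sim C(L_2\times K_2,X_2)$
implies $C(K_1)\sim C(K_2)$, provided both pairs $(L_i,X_i)$ satisfy the
hypotheses.

A result of Pe\l czy\'nski, see \cite{R}, states that $C(\omega^\omega)$ embeds
in no space with an unconditional basis. If $X$ has such a basis, then so does
$c_0(X)$, and $\U(X)=\{0\}$ by \eqref{basic}. Hence the spaces
$\mathcal K(\ell_1,C(K,X))$ are classified by the spaces $C(K)$ for every such
$X$. This includes $\ell_p(c_0)$, $1\le p<\infty$, and the Schreier spaces, to
which Theorem \ref{AGthm} does not apply.
\end{remark}

Let us say that the \emph{cancellation law holds for $X$} if the conclusion of
Theorem \ref{main} is true with $L=\bN$. This depends only on $c_0(X)$, since
$C(K,X)\sim C(K,c_0(X))$ for every infinite compact metric space $K$.

\begin{corollary}\label{char}
The following are equivalent for a Banach space $X\ne\{0\}$.
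\begin{enumerate}
\item $X$ does not contain the spaces $C(\omega^n)$ uniformly.
\item The cancellation law holds for every nonzero closed subspace of $c_0(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1), and let $Y\neq\{0\}$ be a closed subspace of $c_0(X)$. If
$1\in\U(Y)$, then $E_1\hr c_0(Y)\hr C(\omega,X)$. Theorem \ref{excom} then gives
$1\in\U(X)$, contrary to (1). So Theorem \ref{main} applies to $Y$.

If (1) fails, then $E_1\hr c_0(X)$. The law fails for $E_1$, because
$C(\omega,E_1)\sim C(\omega^\omega,E_1)$.
\end{proof}

When $X$ does contain the spaces $C(\omega^n)$ uniformly, we can still limit the
failure of the law.

\begin{theorem}\label{general}
Let $L$ satisfy $(*)$, let $\xi<\omega_1$, and let $X\ne\{0\}$ contain no copy
of $E_\xi$. Suppose that $K_1$ and $K_2$ are infinite compact metric spaces with
$C(L\times K_1,X)\sim C(L\times K_2,X)$. Then either both are uncountable, or
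both are countable and their types $\eta\le\alpha$ satisfy $\alpha\le\xi+\eta$.

In particular, $C(K_1)\sim C(K_2)$ as soon as one of $K_1$, $K_2$ is uncountable
or has type at least $\xi\omega$.
\end{theorem}

\begin{proof}
Define $I(K)$ as in the proof of Theorem \ref{main}. If $K$ is countable of type
$\eta$, then $[0,\eta]\subset I(K)\subset[0,\xi+\eta]$ by Theorem \ref{excom}
and \eqref{omit}. If $K$ is uncountable, then $I(K)=[0,\omega_1)$. This proves
the first assertion. For the second, note that $\xi+\eta<\xi\omega$ if
$\eta<\xi\omega$, while $\xi+\eta=\eta$ if $\eta\ge\xi\omega$.
\end{proof}

\begin{remark}\label{univ}
By Theorem \ref{bou}, every separable $X$ which does not contain $C([0,1])$
satisfies the hypothesis of Theorem \ref{general} for some $\xi$.

For arbitrary $X$, with $L$ satisfying $(*)$ and $K$ countable, we also have
$$C([0,1])\chr C(L\times K,X)\Longrightarrow C([0,1])\hr X.$$
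Indeed, the complemented copy lies in $C(L\times K,X_0)$ for a separable
subspace $X_0$ of $X$, and it is complemented there. By Theorem \ref{excom},
$\U(X_0)$ is unbounded in $\omega_1$. Now use \eqref{omit} and Theorem
\ref{bou}.
\end{remark}

\section{Failure of cancellation for spaces without $C(\omega^{\omega^\xi})$}
\label{tsir}

In this section and the next, fix $1\le\xi<\omega_1$. Call a Banach space
\emph{small} if it embeds in $E_\zeta$ for some $\zeta<\xi$. By Proposition
\ref{facts}, small spaces contain no copy of $E_\xi$, and finite direct sums of
small spaces are small. Moreover, if $Y$ is small and $K$ is a countable compact
space with $K^{(\omega^\xi)}=\emptyset$, then $C(K,Y)$ is small.

\begin{lemma}\label{hump}
Let $(Y_n)$ be a Schauder decomposition of $X$. Suppose that no finite sum
$Y_1\oplus\dots\oplus Y_n$ contains a copy of $E_\xi$, and that no block
sequence of $(Y_n)$ is equivalent to the unit vector basis of $c_0$. Then
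$E_\xi\not\hr X$.
\end{lemma}

\begin{proof}
Otherwise there is an embedding $J:c_0(E_\xi)\to X$. Let $R_n$ be the $n$-th
partial sum projection. The operator $R_nJ$ is not bounded below on the $n$-th
summand of $c_0(E_\xi)$. So that summand contains a unit vector $v_n$ with
$\|R_nJv_n\|<2^{-n}$. The sequence $(Jv_n)$ is equivalent to the basis of $c_0$,
and by a gliding hump argument it has a subsequence equivalent to a block
sequence. This is a contradiction.
\end{proof}

We use the Schreier families $\mathcal S_\alpha$, $1\le\alpha<\omega_1$, of
finite subsets of $\mathbb N=\{1,2,\dots\}$, see \cite{AA}. The family
$\mathcal S_\alpha$ contains the singletons. It is closed under taking subsets
and under moving elements to the right. It is compact in $2^{\mathbb N}$, and
$\mathcal S_\alpha^{(\omega^\alpha)}=\{\emptyset\}$, so it has type $\alpha$. We
write $s\preceq t$ if $s$ is an initial segment of $t$. The sets
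$V_s=\{t\in\mathcal S_\alpha:s\preceq t\}$ are clopen.

Let $Z$ be the dual of the Tsirelson space of order $\xi$, that is, of
$T[\mathcal S_\xi,1/2]$; see \cite{AA} and, for $\xi=1$, \cite{T}. It is a
reflexive space with a normalized $1$-unconditional basis, and
\begin{equation}\label{upper}
\|z_1+\dots+z_j\|\le2\max_i\|z_i\|
\end{equation}
whenever $\{t_1<\dots<t_j\}\in\mathcal S_\xi$ and $z_i$ is supported in
$[t_i,t_{i+1})$, where $t_{j+1}=\infty$.

\begin{theorem}\label{fail}
For every $1\le\xi<\omega_1$ there is a separable Banach space $X\ne\{0\}$
with no copy of $E_\xi$ such that, for every compact $L$,
$$C(L\times\omega^{\omega^\xi},X)\sim C(L\times\omega,X).$$
\end{theorem}

\begin{proof}
Let $K=\mathcal S_\xi$ and $K_n=\{t\in K:n\in t\}$. The set $K_n$ is clopen and
does not contain $\emptyset$, so $K_n^{(\omega^\xi)}=\emptyset$. Put
$Y_1=\mathbb R$ and, recursively for $n\ge2$,
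$$X_n=\Bigl(\sum_{i<n}Y_i\Bigr)_Z,\qquad Y_n=C(K_n,X_n).$$
Let $X=(\sum_nY_n)_Z$. By induction every $X_n$ is small. A block sequence of
$(Y_n)$ is equivalent to a block sequence in the reflexive space $Z$. Hence
$E_\xi\not\hr X$ by Lemma \ref{hump}.

It suffices to prove that $C(K,X)\sim c_0(X)$. We know that
$c_0(X)\chr C(K,X)$, and that $c_0(X)$ is isomorphic to its own $c_0$-sum. By
Pe\l czy\'nski's decomposition method we need only show that
$C(K,X)\chr c_0(X)$. Each $Y_n$ is $1$-complemented in $X$, so it is enough to
factor the identity of $C(K,X)$ through
$$W=\Bigl(\sum_{t\in K}X\Bigr)_{c_0}\oplus_\infty
\Bigl(\sum_{n\ge2}Y_n\Bigr)_{c_0}.$$

Let $P_n$ be the natural projection of $X$ onto $X_n$, with $P_1=0$. For
$t\in K$ let $m(t)=\max t$, with $m(\emptyset)=1$, and let $t|n=t\cap[1,n)$. The
map $t\mapsto t|n$ is locally constant. Put
$$Q_t=I-P_{m(t)},\qquad Q_{t,n}=P_n-P_{m(t|n)}\quad(n\in t).$$
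These are the projections associated with the intervals into which $t$ cuts
$\mathbb N$. Thus $Q_t+\sum_{n\in t}Q_{t,n}=I$. We estimate the first interval
separately and use \eqref{upper} for the others. This gives, for all
$x,x_n\in X$,
\begin{equation}\label{three}
\Bigl\|Q_tx+\sum_{n\in t}Q_{t,n}x_n\Bigr\|\le
3\max\bigl(\{\|x\|\}\cup\{\|x_n\|:n\in t\}\bigr).
\end{equation}

For $f\in C(K,X)$ let $Tf=(h,g)$, where
$$h_t=Q_tf(t)\quad(t\in K),\qquad
g_n(t)=P_n\bigl(f(t)-f(t|n)\bigr)\quad(t\in K_n).$$
The range of $f$ is compact, and only finitely many $t$ have $m(t)$ below a
given bound. So $(\|h_t\|)_{t\in K}$ tends to $0$. Each $g_n$ is continuous, and
$\|g_n\|\to0$ by the uniform continuity of $f$. Hence $T$ maps $C(K,X)$ into
$W$, with norm at most $2$.

For $(h,g)\in W$ put $g_1=0$ and
$$S(h,g)(t)=Q_th_t+\sum_{n\in t}Q_{t,n}\bigl(h_{t|n}+g_n(t)\bigr).$$
By \eqref{three}, $\sup_t\|S(h,g)(t)\|\le6\|(h,g)\|$. To see that $S(h,g)$ is
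continuous, we may therefore assume that $(h,g)$ has only one nonzero
coordinate.

If this is $g_n$, the function equals $Q_{t,n}g_n(t)$ on the clopen set $K_n$
and vanishes elsewhere. It is continuous, since $t\mapsto Q_{t,n}$ is locally
constant. If the coordinate is $h_s$, the function vanishes off $V_s$. It equals
$Q_sh_s$ at $s$, and $P_nQ_sh_s$ at $t\in V_s\setminus\{s\}$, where
$n=\min(t\setminus s)$. This number is a locally constant function of $t$ which
tends to $\infty$ as $t\to s$. So again the function is continuous.

Finally, if $(h,g)=Tf$, then $Q_{t,n}h_{t|n}=Q_{t,n}f(t|n)$ and
$Q_{t,n}g_n(t)=Q_{t,n}(f(t)-f(t|n))$. Therefore
$$(STf)(t)=Q_tf(t)+\sum_{n\in t}Q_{t,n}f(t)=f(t).\qedhere$$
\end{proof}

\section{The bound $\xi+\eta$ is attained}\label{comb}

Let $\mathcal T$ be a countable tree with a root and without infinite branches.
Its \emph{tree topology} is generated by the cones $\{t:s\preceq t\}$ and their
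complements. It is compact and Hausdorff. The indicators of the cones are
linearly independent and span a dense subalgebra of $C(\mathcal T)$. If there is
a strictly decreasing map from $\mathcal T$ into $[0,\gamma]$, then
$\mathcal T^{(\gamma+1)}=\emptyset$. Indeed, the cone at $s$ is a neighborhood of
$s$ in which every other point has a smaller value.

On $\mathcal S_\alpha$ the tree topology is the usual one. Let
$\operatorname{rk}(t)$ be the largest $\zeta$ with
$t\in\mathcal S_\alpha^{(\zeta)}$. The derived sets of $\mathcal S_\alpha$ are
again closed under taking subsets and moving elements to the right. So if
$s\prec t\in\mathcal S_\alpha^{(\zeta)}$, then
$s\cup\{n\}\in\mathcal S_\alpha^{(\zeta)}$ for all large $n$. Thus
$\operatorname{rk}$ is strictly decreasing.

We shall cut $\mathcal S_{\xi+\eta}$ into pieces of rank less than
$\omega^\xi$, which are themselves arranged in a tree of rank at most
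$\omega^\eta$.

\begin{proposition}\label{combprop}
Let $1\le\xi<\omega_1$ and $\eta<\omega_1$. There is a separable Banach space
$X$ with no copy of $E_\xi$ such that
$E_{\xi+\eta}\chr C(\omega^{\omega^\eta},X)$.
\end{proposition}

\begin{proof}
Let $K=\mathcal S_{\xi+\eta}$. For $t\in K$ write
$$\operatorname{rk}(t)=\omega^\xi a(t)+b(t),\qquad a(t)\le\omega^\eta,\quad
b(t)<\omega^\xi.$$
The function $a$ is nonincreasing on $K$. If $s\prec t$ and $a(s)=a(t)$, then
$b(t)<b(s)$. Let $q(t)$ be the least $s\preceq t$ with $a(s)=a(t)$, and let
$H=q(K)$. For $y\in H$ and $t\in K$ we have $q(y)=y$ and
\begin{equation}\label{cone}
y\preceq q(t)\Longleftrightarrow y\preceq t.
\end{equation}
With the induced order $H$ is a tree, and we give it its own tree topology. By
\eqref{cone}, $q:K\to H$ is continuous and order preserving. Since $a$ is
strictly decreasing on $H$, we have $H^{(\omega^\eta+1)}=\emptyset$. Hence
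$C(H)\chr E_\eta$.

For $y\in H$, the set $D_y=q^{-1}(y)$ is a tree with root $y$ on which $b$ is
strictly decreasing. So $C(D_y)$ is small, where $D_y$ has its tree topology.
The set $A_y=\{s\in K:q(s)\preceq y\}$ contains the predecessors of its
elements.

\smallskip
\emph{The space $X$.} Let $e_s=1_{V_s}$, let $F$ be the linear span of
$\{e_s:s\in K\}$ in $C(K)$, and let $F_y$ be the span of $\{e_s:s\in A_y\}$.

Suppose that a nonempty set $A\subset K$ contains the predecessors of its
elements. The coordinate projection of $F$ onto the span of $\{e_s:s\in A\}$ is
$f\mapsto f\circ r$, where $r(t)$ is the largest $s\in A$ with $s\preceq t$. It
is therefore contractive for the supremum norm. This applies to the coordinate
projection $\pi_y$ onto $F_y$. Taking $A=K\setminus V_z$, we also see that the
coordinate projection $R_z$ onto the span of $\{e_s:s\in V_z\}$ has norm at most
$2$.

Let $X$ be the completion of $F$ under the norm
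$$\|x\|_X=\inf\Bigl\{\sum_{i=1}^n\|x_i\|_\infty:
x=\sum_{i=1}^nx_i,\ x_i\in F_{y_i},\ y_i\in H\Bigr\}.$$
This norm dominates $\|\cdot\|_\infty$ and agrees with it on each $F_y$. Let
$\iota:X\to C(K)$ be the contraction which extends the identity of $F$.

\smallskip
\emph{The complemented copy.} For $f\in F$ and $y\in H$ put
$(Tf)(y)=\pi_yf\in X$. The function $Te_s$ equals $e_s$ on the cone of $H$ at
$q(s)$ and vanishes elsewhere, so it is continuous. Also
$\|\pi_yf\|_X\le\|f\|_\infty$. Thus $T$ extends to a contraction from $C(K)$
into $C(H,X)$. The formula
$$(Sg)(t)=\bigl(\iota\,g(q(t))\bigr)(t)$$
defines a contraction $S:C(H,X)\to C(K)$, because $q$ is continuous. Since
$t\in A_{q(t)}$, we have $(STf)(t)=(\pi_{q(t)}f)(t)=f(t)$ for $f\in F$. Hence
$$E_{\xi+\eta}\sim C(K)\chr C(H,X)\chr C(\omega^{\omega^\eta},X).$$

\emph{$X$ has no copy of $E_\xi$.} For $y\in H$ let $X_y$ and $B_y$ be the
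closed spans in $X$ of $\{e_s:s\in V_y\}$ and $\{e_s:s\in D_y\}$, respectively.
As $D_y\subset A_y$, the space $B_y$ is isometric to $C(D_y)$, and so it is
small.

Let $z_1,z_2,\dots$ be the immediate successors of $y$ in $H$, if there are any.
By \eqref{cone}, $V_y$ is the disjoint union of $D_y$ and the sets $V_{z_n}$.
Moreover, each $A_{y'}$ meets at most one $V_{z_n}$, since
$s\in A_{y'}\cap V_{z_n}$ implies $z_n\preceq q(s)\preceq y'$. Therefore
$$\sum_n\|R_{z_n}x\|_X\le2\|x\|_X$$
for $x\in F_{y'}$. By the definition of the norm, the same holds for all
$x\in F$. It follows that
\begin{equation}\label{split}
X_y\sim B_y\oplus\Bigl(\sum_nX_{z_n}\Bigr)_{\ell_1}.
\end{equation}

Call a Banach space $W$ \emph{good} if $E_\xi\not\hr W\oplus B$ for every small
$B$. We prove by induction on $a(y)$ that $W\oplus X_y$ is good whenever $W$ is
good. Let $W$ be good and $B$ small. By the inductive hypothesis, used $n$
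times, $W\oplus X_{z_1}\oplus\dots\oplus X_{z_n}$ is good. So
$$(W\oplus B\oplus B_y)\oplus X_{z_1}\oplus\dots\oplus X_{z_n}$$
contains no copy of $E_\xi$. If $y$ has only finitely many immediate successors,
we are done by \eqref{split}. Otherwise apply Lemma \ref{hump} to the
decomposition $W\oplus B\oplus B_y,X_{z_1},X_{z_2},\dots$ of
$W\oplus B\oplus X_y$. Its normalized block sequences are equivalent to the
basis of $\ell_1$, by \eqref{split}. This completes the induction.

Since $\{0\}$ is good, so is $X=X_\emptyset$. In particular $E_\xi\not\hr X$.
\end{proof}

\begin{theorem}\label{sharp}
Let $L$ satisfy $(*)$ and let $\alpha,\xi,\eta<\omega_1$. There is a Banach
space $X$ with no copy of $E_\xi$ such that
$$E_\alpha\chr C(L\times\omega^{\omega^\eta},X)$$
if and only if $\alpha\le\xi+\eta$. In that case $X$ can be taken separable.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{excom} and \eqref{omit}. For sufficiency
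take $X=\mathbb R$ if $\xi=0$, and the space of Proposition \ref{combprop} if
$\xi\ge1$.
\end{proof}

\begin{remark}
Let $X$ be the space of Proposition \ref{combprop} for $\xi=\eta=1$. The
injective tensor product of the separable spaces $C(\omega^\omega)$ and $X$ has
a complemented copy of $C(\omega^{\omega^2})$. By \eqref{omit}, neither factor
contains the spaces $C(\omega^\gamma)$, $\gamma<\omega^2$, uniformly. So
\cite[Problem 6.7]{AG} has a negative answer, both for subspaces and for
complemented subspaces. For complemented subspaces, a nonseparable
counterexample follows already from \cite{PRS}.
\end{remark}

\section{Open questions}\label{prob}

Suppose that $X\neq\{0\}$ has no copy of $E_\xi$, and that $\eta<\alpha$. By
Theorem \ref{general}, an isomorphism between
$C(\bN\times\omega^{\omega^\alpha},X)$ and
$C(\bN\times\omega^{\omega^\eta},X)$ is impossible if $\alpha>\xi+\eta$. By
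Theorem \ref{fail} and the decomposition method, it does occur for some $X$ if
$\alpha\le\xi$. In the range $\xi<\alpha\le\xi+\eta$, Theorem \ref{sharp} shows
that complemented copies of $E_\alpha$ give no obstruction. We do not know
whether an isomorphism can occur there. A positive answer to the next question
would exclude it.

\begin{problem}\label{p1}
Let $X\neq\{0\}$, and let $K_1$, $K_2$ be infinite compact metric spaces with
$C(\bN\times K_1,X)\sim C(\bN\times K_2,X)$ and $C(K_1)\not\sim C(K_2)$. Must
both $C(K_1)$ and $C(K_2)$ embed in $c_0(X)$?
\end{problem}

By Theorem \ref{excom} and Remark \ref{univ}, the answer is yes if one of the
two spaces is isomorphic to $c_0$ or to $C([0,1])$. The first open case is
$K_1=\omega^\omega$, $K_2=\omega^{\omega^2}$. By Theorem \ref{fail}, $c_0(X)$
cannot be replaced by $X$.

The implication $(2)\Rightarrow(1)$ of Theorem \ref{excom} was proved only for
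separable spaces. This leaves the following question.

\begin{problem}
Which nonseparable Banach spaces $X$ satisfy
$C(\omega^\omega)\chr C(\bN,X)$?
\end{problem}

\end{document}
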